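# Mirror symmetry for $A_n$-singularities from one constant triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Chan–Ueda homological mirror symmetry theorem for $A_n$-singularities, working from the definition of wrapped Floer cohomology. A circle action and a count of Reeb chords reduce the ring structure to the non-vanishing of one product. That product is detected by a constant holomorphic triangle. No non-constant holomorphic curve is counted.

## 1. Introduction

Fix $n\ge1$, put $\zeta=e^{2\pi\sqrt{-1}/(n+1)}$, and let
$$Y=\{(z,u,v)\in\mathbb C^*\times\mathbb C^2: uv=W(z)\},\qquad W(z)=z+z^{-n}.$$
This is the Stein surface $Y'$ of Chan and Ueda, in the coordinate of [CU, §5]. It is graded by $\Omega=d\log z\wedge d\log u$.

The group $\mathbb Z/(n+1)$ acts freely by $(z,u,v)\mapsto(\zeta z,\zeta u,v)$. Let $L_0,\dots,L_n$ be the successive translates of the Lagrangian plane $L_0=\{z,u,v>0\}$. Let $\mathcal W'$ be the full subcategory on these objects of the wrapped Fukaya category over $\mathbb C$.

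The mirror is the complement of a divisor in the canonical bundle of $\mathbb P(1,n)$:
$$\check{\mathcal Y}=\big[\{(x_1,x_2,x_3):(x_1,x_2)\ne0,\ x_1x_2x_3\ne1\}/\mathbb C^*\big],$$
where the weights are $1,n,-n-1$.

**Theorem 1** ([CU, Theorem 1.2]). *There is an equivalence of triangulated categories $D^b\mathcal W'\simeq D^b\operatorname{coh}\check{\mathcal Y}$ sending $L_i$ to $\mathcal O(i)$ for $0\le i\le n$.*

Let $M$ be the quotient of $Y$ by $\mathbb Z/(n+1)$, and let $L\subset M$ be the common image of the $L_i$. We grade the $L_i$ by pullback from $L$. The function $w=z^{n+1}:M\to\mathbb C^*$ is positive on $L$. Its winding number along chords therefore gives a ring grading
$$A:=HW^*(L,L)=\bigoplus_{k\in\mathbb Z}A_k.$$
The word *degree* will always mean cohomological degree.

**Theorem 2.** *The ring $A$ is concentrated in degree zero, and $A\cong\mathbb C[x,y,(1-xy)^{-1}]$ with $x\in A_1$ and $y\in A_{-1}$.*

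### Previous proofs

Theorem 2 is due to Pascaleff [P1], who computes the triangle products by counting sections of a Lefschetz fibration through a degeneration argument. Chan and Ueda combine his count with mirror symmetry for $\mathbb P(1,n)$ and a comparison of two kinds of wrapping. It is known that Theorem 1 also follows from Theorem 2 by a covering argument [L, §1].

Later approaches obtain one of these theorems within more general results. They use one of the following:

- the Legendrian surgery formula together with a formality theorem [EL, KS, L];
- gluing theorems for wrapped categories, or microlocal sheaves [ASy, KL, G, GMW] (see also [FSZ]);
- localisation of Fukaya–Seidel categories [HK];
- the structure theory of symplectic cohomology of divisor complements [Po].

### What is new

The new contribution is the proof of Theorem 2, which uses none of these tools. It has three steps.

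1. The circle action gives a central subring $R=\mathbb C[t^{\pm1}]\subset A$.
2. Counting tangent lines to a convex curve bounds the dimensions of a filtration of $A$.
3. A constant triangle gives $x,y$ with $xy=a+bt\neq0$.

Then $x^ky^k=(a+bt)^k$, so $x^k$ and $y^k$ generate free $R$-modules. These already attain the dimension bounds, so they span $A$. A Lagrangian sphere shows that $ab\ne0$. Thus associativity replaces the count of triangles.

The individual devices are known. The unit $t$ is Seidel's [S]; see [LS] for its role in this example and [BK] for its use in other ring computations. Indexing generators by integral points and filtering by action follows [P1, P2, GP]. Constant triangles appear in [FSS, ASm], and Lemma 5 adapts an idea of Lutz [Lu].

The other theorem of [CU] is a short degree computation without Floer theory. It is recalled in the appendix.

## 2. Preliminaries

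### Floer theory

Lagrangians are exact, conical at infinity, graded and spin, and may carry rank one local systems. Outside a compact set, each Hamiltonian $H$ agrees up to a constant with a function $h$ that is homogeneous of weight one under the Liouville flow. We call $h$ the *slope* and write $\phi_H$ for the time-one map. If $h>0$, its flow on $\{h=1\}$ is the Reeb flow.

We use the following foundations; see [AS] and [GPS, §3].

**(F1)** If $\phi_HK$ and $K'$ are disjoint at infinity, then $HF^*(\phi_HK,K')$ is defined and depends only on $h$. In the transverse case its complex has a basis of time-one chords from $K$ to $K'$. For $h\le h'$ there is a continuation map. It is an isomorphism if disjointness at infinity persists along the segment from $h$ to $h'$. The direct limit is $HW^*(K,K')$, which equals $HF^*(K,K')$ when $K$ is compact.

**(F2)** Composition in $HW^*$ is associative and unital. The unit comes from $HF^*(\phi_HK,K)$ whenever $h>0$. For Poisson-commuting $H_1,H_2$, composition is induced by the count of rigid holomorphic triangles
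$$HF^*(\phi_{H_1}K',K'')\otimes HF^*(\phi_{H_1+H_2}K,\phi_{H_1}K')\to HF^*(\phi_{H_1+H_2}K,K'').$$
Here $\phi_{H_1}$ identifies the second factor with $HF^*(\phi_{H_2}K,K')$.

Write $HF(h)=HF^*(\phi_HL,L)$, and let $I(h)\subset A$ be its image.

Pull back Floer data from $M$ to $Y$. Chords and discs lift uniquely once one point is lifted, so
$$HW^*(L_i,L_j)=\bigoplus_{k\equiv j-i\ (\mathrm{mod}\ n+1)}A_k, \tag{1}$$
compatibly with composition.

### The Liouville form

We measure angles in $\mathbb R/\mathbb Z$. Put $s=\log|z|$ and $\mu=\frac12(|u|^2-|v|^2)$. The Kähler potential and Liouville form are
$$\varphi=\tfrac12s^2+\tfrac14(|u|^2+|v|^2)=\tfrac12\Big(s^2+\sqrt{\mu^2+|W|^2}\Big),$$
$$\lambda=s\,d\arg z+\tfrac12|u|^2d\arg u+\tfrac12|v|^2d\arg v.$$
The form $d\lambda$ is a constant multiple of the form in [CU]. The sign convention is immaterial, because Theorem 2 is symmetric in $x$ and $y$.

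These data and $\Omega$ descend to $M$. We have $\lambda|_L=0$, and $(s,\mu)$ are coordinates on $L$.

The circle acts on $(z,u,v)$ with weights $(0,1,-1)$, preserving $\lambda$, $\Omega$ and $w$. If $X$ is its generator, its moment map is $\lambda(X)=\mu$. The map $(w,\mu)$ identifies $M/S^1$ with $\mathbb C^*\times\mathbb R$. Outside a compact set,
$$(s\partial_s+\mu\partial_\mu)\varphi=s^2+\frac{\mu^2+\frac12s\,\partial_s|W|^2}{2\sqrt{\mu^2+|W|^2}}>0, \tag{2}$$
since $s\,\partial_s|W|^2>0$ for large $|s|$. Also $|\nabla\varphi|^2\le2\varphi$, so the Liouville flow is complete. Thus $M$ is the completion of any large sublevel set of $\varphi$.

On $\{\mu=0\}$, the form $\lambda$ descends to
$$\bar\lambda=s\,d\arg z+\tfrac12|W|\,d\arg W,\qquad\text{with}\quad d\bar\lambda\ge ds\wedge d\arg z. \tag{3}$$

**Lemma 3.**

(a) *For an embedded loop $\gamma\subset\mathbb C^*\setminus\{-1\}$ around the origin, $T_\gamma=\{\mu=0,\ w\in\gamma\}\subset M$ is a Lagrangian torus with zero Maslov class. For suitable $\gamma$ it is exact and meets $L$ transversely in one point.*

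(b) *The objects $L_0$ and $L_1$ are not isomorphic.*

*Proof.* (a) An invariant surface in a level set of $\mu$ is Lagrangian. We have $\Omega(\dot\gamma,X)=2\pi\sqrt{-1}\,d\log z(\dot\gamma)$. This has winding number zero because $\gamma$ is isotopic in $\mathbb C^*$ to a circle $|w|=\text{const}$. So the Maslov class vanishes.

Now take $\gamma$ to be a graph $s=\rho(\arg w)$. Then $T_\gamma$ meets $L$ once, transversely. Add to $\rho$ a multiple of a bump function supported away from $\arg w=\frac12$. By (3), this makes $\int_\gamma\bar\lambda$ take any real value. The value zero gives an exact torus.

(b) The arc $|z|=1$, $|\arg z|\le\frac1{2n+2}$ joins two simple zeros of $W$. The part of $\{\mu=0\}\subset Y$ above it is a Lagrangian matching sphere $\Sigma$. It meets $L_0$ once, transversely, and misses $L_1$. Hence $HW^*(\Sigma,L_0)\neq0=HW^*(\Sigma,L_1)$. ∎

## 3. The central unit

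**Lemma 4.** *There is a central unit $t\in A_0$ of degree zero such that $t^jI(h)=I(h+j\mu)$ for all $j\in\mathbb Z$ and all $S^1$-invariant slopes $h$. Its powers are linearly independent.*

*Proof.* Invariant Hamiltonians are cofinal, and they satisfy $\phi_{H+\mu}=\phi_H$. So adding $\mu$ changes none of the Floer complexes, continuation maps or triangles in (F1) and (F2). In the limit we obtain automorphisms $\sigma$ of all the groups $HW^*(K,K')$, with
$$\sigma(ab)=\sigma(a)\,b=a\,\sigma(b).$$
They preserve degree and winding number, since the action preserves $\Omega$ and $w$. Put $t=\sigma(1_L)$. Multiplication by $t$ on either side is $\sigma$, which proves the first assertion.

Take the exact torus $T$ of Lemma 3, with a local system of holonomy $\chi\in\mathbb C^*$ along the orbits. Then $HW^*(T,L)$ is one-dimensional, and $\sigma$ acts on it by continuation along the loop $\phi_{\tau\mu}T$, $0\le\tau\le1$. This loop does not move the submanifold $T$. It only carries the local system and spin structure once around the orbits. So $t$ acts by $\pm\chi^{\pm1}$, with signs independent of $\chi$. As $\chi$ is arbitrary, no non-zero Laurent polynomial in $t$ vanishes. ∎

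## 4. Coordinates at infinity

Let
$$B=\{(p,q,\mu)\in\mathbb R^3\setminus0:\ p+q=\max(\mu,0)\}.$$
It consists of two half-planes, joined along the *right ray* $\{\mu=0,\ p>0\}$ and the *left ray* $\{\mu=0,\ q>0\}$. Give it the affine charts $(p,\mu)$ off the left ray and $(q,\mu)$ off the right ray.

Let $E\to B$ be the torus bundle with angle coordinates $(\theta,\alpha)$ and $(\theta,\beta)$ over these two charts, glued by
$$\beta=\alpha+\theta\quad(\mu>0),\qquad\beta=\alpha\quad(\mu<0).$$
It carries the Liouville form
$$\lambda_E=p\,d\theta+\mu\,d\alpha=-q\,d\theta+\mu\,d\beta,$$
and the circle acts by translating $\alpha$ and $\beta$.

**Lemma 5.** *The complement of the skeleton of $(M,\lambda)$ is equivariantly isomorphic to $(E,\lambda_E)$. Under this isomorphism $L$ is the zero section, and $\theta$ is homotopic to $\arg w$.*

*Proof.* Let $V$ be a large level set of $\varphi$. By (2), $V/S^1$ is a torus, with coordinates $\theta=\arg w$ and the direction of $(s,\mu)$. Identify these directions smoothly with the rays of $B$, preserving the sign of $\mu$ and sending the positive $s$-axis to the right ray.

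The circle bundle $V$ is trivialised near $\{\mu\ge0\}$ by $\beta_+=\arg(z^nu)$, and near $\{\mu\le0\}$ by $\beta_-=-\arg v$. Near $\{\mu=0\}$,
$$\beta_+-\beta_-=\begin{cases}\operatorname{Arg}(1+w),&s<0,\\ \theta+\operatorname{Arg}(1+w^{-1}),&s>0.\end{cases}$$
The principal values $\operatorname{Arg}$ are invariant real functions vanishing on $L$. Absorb them into $\beta_-$ using a cutoff. Then $\beta=\beta_\pm$ on $\{\pm\mu>0\}$ obeys the gluing rule of $E$.

We have thus identified $V$ equivariantly with the part of $E$ over a star-shaped curve, and $L\cap V$ with its zero section. This gives two invariant contact forms on $V$, namely $\lambda_0=\lambda|_V$ and $\lambda_1=\lambda_E|_V$. Both vanish on $L\cap V$.

The functions $\lambda_i(X)$ have the same sign everywhere and vanish transversely. After multiplying $\lambda_1$ by a positive invariant function, we may assume that both equal $\mu$. Then $\kappa=\lambda_1-\lambda_0$ is pulled back from the surface $V/S^1$, so $\kappa\wedge d\kappa=0$. Hence $\lambda_\tau=\lambda_0+\tau\kappa$ satisfies
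$$\lambda_\tau\wedge d\lambda_\tau=(1-\tau)\,\lambda_0\wedge d\lambda_0+\tau\,\lambda_1\wedge d\lambda_1.$$

The two volume forms on the right have the same sign. Indeed, along $\{\mu=0,\ s>0\}$ we have $\iota_X(\lambda_i\wedge d\lambda_i)=\lambda_i\wedge d\mu$, and both $\lambda_i$ are positive there in the direction of increasing $\theta$. For $\lambda_1$ this says $p>0$. For $\lambda_0$ it follows from (3), since the curve is nearly a large circle and $W\approx z$.

So every $\lambda_\tau$ is a contact form. The Gray isotopy is equivariant and preserves $L\cap V$, because the $\lambda_\tau$ are invariant and vanish on $L\cap V$. Passing to symplectisations proves the lemma. ∎

The flow of a function $H$ on $B$ translates each fibre with velocity $dH$. Its time-one chords from $L$ to $L$ are therefore the points $b\in B$ where $dH_b$ is integral. In the two charts this means
$$dH_b=k\,dp+j\,d\mu\qquad\text{or}\qquad dH_b=-k\,dq+j\,d\mu,\qquad k,j\in\mathbb Z.$$
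In either case $k$ is the winding number. We also have:

**(∗)** *If the Hessian of $H$ at $b$ is positive definite, the chord is non-degenerate and has degree zero.*

To see this, note that the fibres over the right ray are tori $T_\gamma$. So all fibres have zero Maslov class. Along the chord, $\phi_{\tau H}L$ stays transverse to the fibre. Therefore $\phi_HL$ is locally the graph over $L$ of $d(H-m)$, with the grading of a small graph, where $m$ is the linear function with $dm=dH_b$. The degree is then the Morse index of $H-m$.

## 5. Counting chords

Put
$$\nu=\max(p,\,q,\,-\mu/3).$$
The curve $\{\nu=1\}\subset B$ has three straight sides and three convex corners. The corners are
$$o=(1,1,2),\qquad(1,-1,-3),\qquad(-1,1,-3).$$
Set $m_{k,j}=kp+j\mu$ for $k\ge0$, and $m_{k,j}=-kq+j\mu$ for $k\le0$. Then
$$\ell(k,j):=\max_B\frac{m_{k,j}}{\nu}=|k|+\max(2j,-3j).$$

Call a smooth positive homogeneous function $h$ on $B$ an *oval* if $\{h=1\}$ has positive curvature in the affine charts. Equivalently, its Hessian is positive semidefinite with only the radial direction as kernel. Positive combinations of ovals are ovals.

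Bending the sides of $\{\nu=1\}$ slightly and rounding its corners gives ovals with $h/\nu$ arbitrarily close to $1$. For an integer $N\ge0$, say that an oval has *level $N$* if
$$N\nu<h<(N+1)\nu.$$

**Lemma 6.** *For an oval $h$ of level $N$, the group $HF(h)$ is defined, and its part of winding number $k$ satisfies*
$$\dim HF(h)_k\le\#\{j\in\mathbb Z:\ell(k,j)\le N\}. \tag{4}$$
*The subspace $F^N=I(h)$ depends only on $N$. These subspaces exhaust $A$, and*
$$F^NF^{N'}\subset F^{N+N'},\qquad t^j\in F^{\ell(0,j)}.$$

*Proof.* A Reeb chord of length $r>0$ is a point of $C=\{h=1\}$ at which $r\,dh$ is integral.

At a critical point of $\mu|_C$, Euler's identity gives $\mu\neq0$ and $dh=d\mu/\mu$. By convexity, the point is a strict local maximum if $\mu>0$ and a strict local minimum if $\mu<0$. So there is exactly one of each. These two points carry the chords with $k=0$, and they cut $C$ into a right arc and a left arc.

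On the right arc, $p$ is a strictly concave function of $\mu$ whose derivative takes every real value. This arc therefore carries one chord for each $(k,j)$ with $k>0$, at the maximum of $m_{k,j}$ on $C$. The same holds on the left arc with $q$ and $k<0$.

Thus the Reeb chords are indexed by $(k,j)\ne(0,0)$, and their lengths are
$$r_{k,j}=\max_B\,m_{k,j}/h.$$
Since $\ell(k,j)$ is an integer, $r_{k,j}<1$ if $\ell(k,j)\le N$, and $r_{k,j}>1$ otherwise. No length equals $1$, so $HF(h)$ is defined.

Compute it with the usual Hamiltonian. This is small in the interior, has one critical point on the plane $L$, and is a convex function of $h$ on the end. It has one interior chord, which we label $(0,0)$, and one non-degenerate chord for each Reeb chord of length less than $1$. This proves (4).

The ovals of level $N$ form a convex set, and any two have a common lower bound in it. So (F1) shows that $I(h)$ depends only on $N$. The $F^N$ exhaust $A$ by cofinality. Multiplicativity follows from (F2), using ovals close to $N\nu$ and $N'\nu$.

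Finally, if $N=\ell(0,j)$, then $h>j\mu$. So $1\in I(h-j\mu)$, and $t^j\in I(h)$ by Lemma 4. ∎

Now take $N=2$ and $k=0$. The bound in (4) is $2$, while $F^2$ contains the independent elements $1$ and $t$. Hence:

**Corollary 7.** *For an oval $h$ of level $2$, the map $HF(h)_0\to A$ is injective, with image $\mathbb C\oplus\mathbb Ct$.*

## 6. The constant triangle

**Lemma 8.** *There are elements $x\in F^1\cap A_1$ and $y\in F^1\cap A_{-1}$ of degree zero such that $xy=a+bt\ne0$ for some $a,b\in\mathbb C$.*

*Proof.* We choose two Hamiltonians that place $x$ and $y$ at the same point.

*The Hamiltonians.* Choose ovals $h_1,h_2$ close to $\nu$ with
$$(dh_1)_o=dp,\qquad(dh_2)_o=dq.$$
To obtain $h_1$, first move the side $q=1$ slightly outwards, so that $o$ is interior to the side $p=1$. Then bend and round as before, keeping the point $o$ and its tangent line. The construction of $h_2$ is symmetric.

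Fix any oval $g$. Let $G$ be a function on $M$ that equals $g$ on $\{\nu\ge\frac14\}$, such that the only critical point of $G|_L$ is a non-degenerate minimum. For small $\delta>0$, the functions $g_i=h_i-\delta g$ are ovals close to $\nu$, with the same value at $o$. Choose a smooth $f$ with
$$f=0\text{ on }(-\infty,\tfrac12],\quad f''>0\text{ on }(\tfrac12,2),\quad f'(g_i(o))=1,\quad f'=\tfrac54\text{ on }[2,\infty).$$
Extend $f(g_i)$ by zero over the skeleton, and put
$$H_i=\delta G+f(g_i).$$

These Hamiltonians commute, since they agree in the interior and are functions on $B$ elsewhere. Their slopes are ovals close to $\frac54\nu$, so of level $1$. The slope of $H_1+H_2$ has level $2$. At $o$ we have $dH_1=dp$ and $dH_2=dq$.

*All chords have degree zero.* Let $H$ be $H_1$, $H_2$ or $H_1+H_2$. Since $g_1/g_2$ is close to $1$, there are just three kinds of points.

- The $f$-terms in $H$ vanish. Then $H$ is $\delta G$ or $2\delta G$. For small $\delta$ its only chord comes from the minimum of $G|_L$, and is non-degenerate of degree zero.
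- One of the $f$-terms has $f''>0$. Then the Hessian of $H$ is positive definite, and (∗) applies.
- $H$ equals its slope plus a constant. There are no chords here, by Lemma 6.

So $L$, $L'=\phi_{H_1}L$ and $L''=\phi_{H_1+H_2}L$ are pairwise transverse. The complexes $CF^*(L',L)$, $CF^*(L'',L')$ and $CF^*(L'',L)$ lie in degree zero, so their differentials vanish.

*The product.* The point $e\in L$ above $o$ is fixed by $\phi_{H_1}$ and $\phi_{H_2}$. It therefore lies on all three Lagrangians. It defines classes
$$x\in HF^0(L',L),\qquad y\in HF^0(L'',L'),$$
with winding numbers $1$ and $-1$.

The coefficient of $e$ in their product counts triangles with all three corners at $e$. Each side of such a triangle is a closed loop in an exact Lagrangian. By Stokes' theorem the triangle has zero area, so it is constant.

The constant triangle is regular. Its index is zero because all three corners have degree zero. An element of the kernel of its linearised operator is a holomorphic triangle in the vector space $T_eM$, with sides on Lagrangian subspaces and corners at $0$. It vanishes by the same area argument. The operator is thus injective of index zero, hence invertible.

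The coefficient of $e$ is therefore $\pm1$, and remains so under any small perturbation used to make the other triangles regular. So the product is a non-zero class of winding number zero in $HF^0(L'',L)$. Now apply Corollary 7. ∎

## 7. Proofs of the theorems

**Proof of Theorem 2.** By Lemma 4, $R=\mathbb C[t^{\pm1}]$ is a central subring of $A$ and a domain. Put $P=xy=a+bt$. Since $P$ is central,
$$x^ky^k=P^k\neq0\qquad(k\ge0).$$
Hence no non-zero element of $R$ annihilates $x^k$ or $y^k$.

For fixed $k\geq 0$, the elements $x^kt^j$ are therefore linearly independent. By Lemma 6 they lie in $F^{\ell(k,j)}\cap A_k$. By (4), those with $\ell(k,j)\le N$ form a basis of $F^N\cap A_k$. The same argument applies to $y^kt^j$. Letting $N\to\infty$, we obtain free modules
$$A_k=Rx^k,\qquad A_{-k}=Ry^k\qquad(k\ge0).$$

In particular, $A$ lies in degree zero and $yx\in R$. From $(yx)y=y(xy)=Py$ we get $yx=P$. Thus
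$$A=R[x,y]/(xy-a-bt).$$

If $P$ were a unit, then $x$ would be invertible, and (1) would give $L_0\cong L_1$. This contradicts Lemma 3(b). So $a$ and $b$ are both non-zero. After rescaling $x$ and $t$, the relation becomes $t=1-xy$. ∎

**Proof of Theorem 1.** Let $S=\mathbb C[x_1,x_2,x_3]$, with weights $1,n,-n-1$. Compute the cohomology of $\mathcal O(d)$ on the canonical bundle of $\mathbb P(1,n)$ using the cover $\{x_1\ne0\},\{x_2\ne0\}$. We get $H^0=S_d$. The group $H^1$ is spanned by the monomials of weight $d$ with negative exponents of $x_1,x_2$ and non-negative exponent of $x_3$. All such monomials have weight at most $-n-1$.

Passing to $\check{\mathcal Y}$ localises the Čech complex at $1-x_1x_2x_3$. So for $|d|\le n$,
$$H^*(\check{\mathcal Y},\mathcal O(d))=S_d\big[(1-x_1x_2x_3)^{-1}\big],$$
concentrated in degree zero.

Substitute $(x_1,x_2,x_3)\mapsto(x,y,1)$. This maps $S_d$ bijectively onto the span of the monomials $x^iy^j$ with $i-j\equiv d\pmod{n+1}$. Indeed, the exponent of $x_3$ must be $(i+nj-d)/(n+1)$, which is an integer greater than $-1$. After localising, Theorem 2 and (1) give
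$$\operatorname{Ext}^*(\mathcal O(i),\mathcal O(j))\cong HW^*(L_i,L_j)\qquad(0\le i,j\le n).$$
These isomorphisms respect composition, since the substitution is a ring homomorphism.

An $A_\infty$-category with cohomology in degree zero is quasi-isomorphic to its cohomology, because the $r$-th operation of a minimal model has degree $2-r$. So $D^b\mathcal W'$ is equivalent to the triangulated subcategory generated by $\mathcal O,\dots,\mathcal O(n)$, with $L_i\mapsto\mathcal O(i)$.

The Koszul sequences
$$0\to\mathcal O(d)\to\mathcal O(d+1)\oplus\mathcal O(d+n)\to\mathcal O(d+n+1)\to0$$
show that this subcategory contains every $\mathcal O(d)$. Every coherent sheaf on $\check{\mathcal Y}$ is the restriction of a finitely generated graded $S$-module. Such a module has a finite graded free resolution by Hilbert's syzygy theorem, whose Gröbner basis proof preserves homogeneity for arbitrary weights. Hence the subcategory is all of $D^b\operatorname{coh}\check{\mathcal Y}$. This category is idempotent complete, so the result is the same if $D^b\mathcal W'$ is defined to be split-closed. ∎

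## Appendix. The SYZ transform

For completeness we recall [CU, Theorem 1.1], with the definitions of [CU, §§2–4]. It is not used above. The argument is theirs, and we claim no simplification of it.

Consider $uv=z^{-1}\prod_{i=0}^n(z-a_i)$ with $0<a_0<\dots<a_n$, fibred by $(s,\mu)$. Let $\gamma$ be a path from $0$ to $\infty$ that avoids the $a_i$ and has increasing modulus. It carries a Lagrangian section $L_\gamma$. The theorem says that the SYZ transform of $L_\gamma$ is the line bundle of degree $-w_i(\gamma)$ on each exceptional curve $E_i$ of the mirror. Here $w_i(\gamma)$ is the signed number of anticlockwise crossings of $[a_{i-1},a_i]$.

Let $(\xi_1,\xi_2)$ be the angle coordinates of $L_\gamma$, measured from the section over the negative real axis, with $\xi_1$ invariant under the circle action. The transform is defined by the connection $d+2\pi\sqrt{-1}(\xi_1dy_1+\xi_2dy_2)$, where $y_1,y_2$ are the dual angles. The curve $E_i$ is swept out by the $y_1$-circles over the segment $\mu=0$, $\log a_{i-1}\le s\le\log a_i$. By the Chern–Weil formula, the degree on $E_i$ is minus the increment of $\xi_1$ along this segment.

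Deform $\gamma$ to follow the negative axis near each circle $|z|=a_i$. On $\mu=0$, the function $\xi_1$ parametrises each intermediate circle $|z|=e^s$ anticlockwise by $\mathbb R/\mathbb Z$, starting from $-e^s$. Its increment is therefore the number of turns that $\gamma$ makes in the annulus, which is $w_i(\gamma)$.
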